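# The radical of ℓ¹(βℕ) is non-zero and has square zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $\ell^1(\beta S)$ is not semisimple for any infinite cancellative semigroup $S$. For $S=\mathbb N$ this settles the problem studied by Dales, Strauss, Zelenyuk and Zelenyuk. When $S$ is countable and embeds in a group, we determine the radical and show that its square is zero. We also prove that $\ell^1(G)^{**}$ is not semisimple for any infinite group $G$, and that its radicals for the two Arens products can differ.

## 1. Introduction

Throughout, $S$ is an infinite discrete cancellative semigroup. Its Stone–Čech compactification $\beta S$ carries the usual product, for which $x\mapsto xy$ ($y\in\beta S$) and $y\mapsto sy$ ($s\in S$) are continuous. We put $S^*=\beta S\setminus S$ and write $K$ for the smallest ideal of $\beta S$. Convolution is written as juxtaposition, $\mathbb C W$ denotes the finitely supported elements of $\ell^1(W)$, and $J(A)$ is the Jacobson radical of an algebra $A$.

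### Previously known results

The main theorem of Dales, Strauss, Zelenyuk and Zelenyuk [4, Theorem 6.2] states that, for $S$ countable and abelian,
$$
J(\ell^1(S^*))=\{f\in\ell^1(K):\ \delta_p f\delta_q=0\ \text{ for all }p,q\in K\},
$$
and that $(gf)^3=0$ for $f$ in this radical and $g\in\ell^1(S^*)$. They left open whether this radical is zero, even for $S=\mathbb N$. They also left open whether there are distinct $x,y\in K$ with $pxq=pyq$ for all $p,q\in K$. I know of no later solution of either problem.

The closest dynamical result is that, for an infinite group $G$, there are distinct $x,y\in\beta G$ with $xq=yq$ for all $q\in K$. This is due to Glasner and Weiss [7] for $\mathbb Z$, following Furstenberg [5], and to Glasner, Tsankov, Weiss and Zucker [6] in general. It does not place $x$ and $y$ in $K$, as the problem about the radical requires.

For a locally compact group $G$, Granirer [8], extending Civin and Yood [2], proved that $L^1(G)^{**}$ is not semisimple if $G$ is non-discrete, or is infinite and amenable. Section 7 of [4] records the conjecture that $\ell^1(\mathbb F_2)^{**}=M(\beta\mathbb F_2)$ is semisimple. In 2026 White [12] described this as a long-standing open problem. He also answered a question of Dales and Lau [3] by constructing a weighted group algebra whose bidual has different radicals for the two Arens products, and noted that the unweighted case remained open.

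### New results

Put
$$
I(S)=\{f\in\ell^1(K):\ f\delta_q=0\ \text{ for all }q\in K\}.
$$
Since $K$ is an ideal of $\beta S$, the space $I(S)$ is an ideal of $\ell^1(\beta S)$, and $I(S)^2=0$.

**Theorem A.** *Let $S$ be any cancellative semigroup of infinite cardinality $\kappa$. There is a set $X\subseteq K$ of $2^{2^\kappa}$ idempotents, lying in distinct minimal left ideals, such that*
$$
xq=yq\qquad(x,y\in X,\ q\in K).
$$
*Consequently the radicals of $\ell^1(\beta S)$, $\ell^1(S^*)$, $\mathbb C\beta S$ and $\mathbb CS^*$ all have dimension $2^{2^\kappa}$. In particular, $\ell^1(\beta\mathbb N)$ is not semisimple.*

**Theorem B.** *Let $S$ be a countably infinite semigroup that embeds in a group.*

(i) *For every finite $C\subseteq\beta S$ there is $p\in K$ such that $x\mapsto px$ is injective on $C$.*

(ii) *We have*
$$
J(\ell^1(\beta S))=J(\ell^1(S^*))=I(S),\qquad J(\mathbb C\beta S)=J(\mathbb CS^*)=I(S)\cap\mathbb C\beta S.
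$$

Theorem B improves the main theorem of [4] in three ways. It removes commutativity, replaces the two-sided condition by a one-sided one, and shows that the product of any two radical elements is zero. By Theorem A, the nilpotency index is exactly $2$.

**Theorem C.**

(i) *If $S$ is a cancellative semigroup of infinite cardinality $\kappa$, then the radical of $\ell^1(S)^{**}$, for either Arens product, has dimension $2^{2^\kappa}$.*

(ii) *If $G$ is a countably infinite group in which every non-identity element has infinitely many conjugates, such as $\mathbb F_2$, then the radicals of $\ell^1(G)^{**}$ for the two Arens products are different.*

Thus the conjecture on $M(\beta\mathbb F_2)$ is false. Together with Granirer's theorem, part (i) shows that for a locally compact group $G$, the algebra $L^1(G)^{**}$ is semisimple if and only if $G$ is finite. The proof does not use the conditional result [4, Proposition 7.1].

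## 2. Standard facts

Points of $\beta S$ are ultrafilters. A property holds for *$q$-almost all $t$* if it holds on a member of $q$. For (F1)–(F5), see [9].

**(F1)** In a compact right topological semigroup $W$, every left ideal contains a minimal left ideal. Minimal left ideals are closed and contain idempotents, and their union is the smallest ideal $K(W)$. If $L$ is a minimal left ideal, so is $Lx$ for every $x\in W$. For each idempotent $e\in K(W)$, the set $eWe$ is a group, and these groups cover $K(W)$. For $p,q\in K(W)$, the set $pWq$ lies in one of them.

**(F2)** $S^*$ is an ideal of $\beta S$. In particular $K\subseteq S^*$.

**(F3)** If $L$ is a minimal left ideal of $\beta S$ and $U\subseteq L$ is non-empty and relatively open, there is a finite $T\subseteq S$ with $Tq\cap U\ne\emptyset$ for all $q\in L$. This follows by compactness from $\overline{Sq}=L$.

**(F4)** A group $G$ acts freely on $\beta G$ by left translation.

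**(F5)** Disjoint subsets of a countable discrete subspace of $\beta G$ have disjoint closures. This follows from [9, Theorem 3.40].

**(F6)** $J(A)$ is an ideal consisting of quasi-nilpotent elements, and it contains every nilpotent one-sided ideal. If $B$ is an ideal of $A$, then $J(B)=J(A)\cap B$.

**(F7)** Let $H$ be a group, let $0\ne\psi\in\ell^1(H)$, and put $\psi^*(h)=\overline{\psi(h^{-1})}$. Then $\psi^*\psi$ is not quasi-nilpotent, because it acts on $\ell^2(H)$ as a non-zero positive operator.

We also use the Lovász Local Lemma in the following form (see [1]). Consider finitely many events of probability at most $\varepsilon$, each determined by some of a family of independent random variables. Suppose that each event shares variables with at most $d$ of the events, itself included. If $3\varepsilon d\le1$, then with positive probability none of the events occurs.

## 3. Proof of Theorem A

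Let $D\subseteq S$ be finite and non-empty. A set $H\subseteq S$ is *$D$-separated* if the sets $Dh$, $h\in H$, are pairwise disjoint.

For groups, the first lemma is the separated covering property of [6]. We adapt Bernshteyn's argument [1] to cancellative semigroups.

**Lemma 3.1.** *Let $L$ be a minimal left ideal of $\beta S$, let $U\subseteq L$ be non-empty and relatively open, and let $D\subseteq S$ be finite and non-empty. There is a finite $D$-separated set $H$ with $Hq\cap U\neq\emptyset$ for all $q\in L$.*

*Proof.* Put $\Delta=|D|^2$ and choose $n\geq1$ with
$$
3n^2\Delta^2(1-2^{-\Delta})^{n/\Delta^2}\le1 .
$$
Fix $q_0\in L$. By (F3), there is a finite $T_0$ such that $\{s:sq_0\in U\}$ meets $T_0t$ for every $t\in S$. By left cancellation this set is infinite. Let $F$ be an $n$-element subset of it.

The set $V=\{q\in L:Fq\subseteq U\}$ is non-empty and open in $L$. Choose a finite $T$ with $Tq\cap V\ne\emptyset$ for all $q\in L$. It suffices to find a finite $D$-separated set meeting every $Ft$, $t\in T$.

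Let $B(s)=\{s'\in S:Ds\cap Ds'\ne\emptyset\}$. The relation $s'\in B(s)$ is reflexive and symmetric, and $|B(s)|\le\Delta$. Hence $B(s)$ meets $B(s')$ for at most $\Delta^2$ points $s'$.

Mark the points of $\bigcup_{s\in FT}B(s)$ independently, each with probability $1/2$. Let $H$ consist of those $s\in FT$ which are marked and are the only marked point of $B(s)$. Then $H$ is $D$-separated.

Each $Ft$ has $n$ points, so it contains at least $n/\Delta^2$ points $s$ whose sets $B(s)$ are pairwise disjoint. The event $H\cap Ft=\emptyset$ therefore has probability at most $(1-2^{-\Delta})^{n/\Delta^2}$. It depends only on the marks in $\bigcup_{s\in Ft}B(s)$. A given point lies in $Ft'$ for at most $n$ values of $t'$, so this event shares marks with at most $n^2\Delta^2$ of the events. The Local Lemma completes the proof. ∎

The next lemma treats several minimal points at once. The induction is in the spirit of Furstenberg's treatment of restricted sets [5].

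**Lemma 3.2.** *Let $q_1,\dots,q_r\in K$, let $\alpha$ be a continuous map from $\beta S$ to a finite set $\Sigma$, and put*
$$
c(s)=(\alpha(sq_1),\dots,\alpha(sq_r))\qquad(s\in S).
$$
*For each finite non-empty $D\subseteq S$ there are a finite $D$-separated set $F$ and a map $w:F\to\Sigma^r$ such that, for every $t\in S$, some $f\in F$ satisfies $c(ft)=w(f)$.*

*Proof.* For $r=0$, take any singleton $F$. Suppose that $(F,w)$ works for $q_1,\dots,q_{r-1}$. Let $L$ be the minimal left ideal containing $q_r$, and put
$$
U=\{q\in L:\alpha(fq)=\alpha(fq_r)\text{ for all }f\in F\}.
$$
Lemma 3.1 gives a finite $DF$-separated set $H$ with $Hq\cap U\ne\emptyset$ for all $q\in L$.

Suppose $dfh=d'f'h'$, with $d,d'\in D$, $f,f'\in F$ and $h,h'\in H$. Then $h=h'$, so $df=d'f'$, and so $f=f'$. Thus $(f,h)\mapsto fh$ is injective and $FH$ is $D$-separated. Define
$$
w'(fh)=(w(f),\alpha(fq_r)).
$$
Given $t\in S$, choose $h\in H$ with $htq_r\in U$. Then choose $f\in F$ by applying the inductive hypothesis to $ht$. We obtain $c(fht)=w'(fh)$. ∎

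*Proof of Theorem A.*

**Step 1: a colouring containing every finite pattern.** Let $\Lambda$ be a discrete set of cardinality $\kappa$. There is a map $\phi:S\to\Lambda$ with the following property:

$(*)$ For every finite $B\subseteq S$ and every $v:B\to\Lambda$, some $t\in S$ satisfies $\phi(bt)=v(b)$ for all $b\in B$.

Indeed, enumerate the pairs as $(B_i,v_i)_{i<\kappa}$. Left cancellation lets us choose $t_i$ recursively so that the sets $B_it_i$ are pairwise disjoint, since fewer than $\kappa$ choices are excluded at each stage. Right cancellation lets us put $\phi(bt_i)=v_i(b)$. Define $\phi$ arbitrarily elsewhere, and extend it continuously to a map $\beta S\to\beta\Lambda$.

**Step 2: a common value.** Define a continuous map
$$
\pi:\beta S\to(\beta S)^K,\qquad \pi(x)=(xq)_{q\in K}.
$$
For finite non-empty $D\subseteq S$, non-empty $C\subseteq\Lambda$ and $\lambda\in\Lambda$, put
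$$
T(D,C)=\{t\in S:\phi(Dt)\subseteq C\},\qquad Y(D,\lambda)=\pi\big(\overline{T(D,\{\lambda\})}\big).
$$
We claim that all the compact sets $Y(D,\lambda)$ have a common point.

Suppose not. Since these sets decrease as $D$ increases, there are $D$ and a finite $\Lambda_0\subseteq\Lambda$ with $\bigcap_{\lambda\in\Lambda_0}Y(D,\lambda)=\emptyset$. Cover $(\beta S)^K$ by finitely many basic clopen boxes, each missing one of these sets. The boxes involve finitely many coordinates $q_1,\dots,q_r$ and finitely many clopen subsets of $\beta S$. Let $\alpha:\beta S\to\Sigma$ record membership in those subsets, and define $c$ as in Lemma 3.2.

The value $c(s)$ determines which boxes contain $\pi(s)$. So there is a map $\tau:\Sigma^r\to\Lambda_0$ such that
$$
s\notin T\big(D,\{\tau(c(s))\}\big)\qquad(s\in S).\tag{1}
$$
Take $F$ and $w$ from Lemma 3.2. The sets $Df$ are pairwise disjoint, so $(*)$ gives $t\in S$ with
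$$
\phi(dft)=\tau(w(f))\qquad(d\in D,\ f\in F).
$$
Choose $f\in F$ with $c(ft)=w(f)$. Then $s=ft$ contradicts (1). This proves the claim; let $z$ be a common point.

**Step 3: the idempotents.** For $\xi\in\beta\Lambda$, put
$$
A_\xi=\{x\in\beta S:\phi(sx)=\xi\text{ for all }s\in S\}.
$$
These sets are pairwise disjoint. They satisfy $(\beta S)A_\xi\subseteq A_\xi$, because $\phi(spx)=\lim_{t\to p}\phi(stx)$.

The compact sets $\pi^{-1}(z)\cap\overline{T(D,C)}$, with $C\in\xi$, are non-empty by Step 2 and are directed downwards. Let $a_\xi$ be a point of their intersection. Then $a_\xi\in A_\xi$, and for each $q\in K$ the product $a_\xi q$ is independent of $\xi$.

Fix $\xi_0$. By (F1) there is $p\in K$ such that $e=pa_{\xi_0}$ is idempotent. Put $e_\xi=epa_\xi\in K\cap A_\xi$. For every $q\in K$,
$$
e_\xi q=epa_{\xi_0}q=eq .
$$
Taking $q=e_\xi$ gives $e_\xi^2=ee_\xi=e_\xi$. The points $e_\xi$ lie in the disjoint left ideals $A_\xi$, hence in distinct minimal left ideals. Since $|\beta\Lambda|=2^{2^\kappa}$, the set $X=\{e_\xi:\xi\in\beta\Lambda\}$ is as required.

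The elements $\delta_{e_\xi}-\delta_{e_{\xi_0}}$, for $\xi\ne\xi_0$, are linearly independent and belong to $I(S)$. Each of the four algebras meets $I(S)$ in an ideal of square zero, so its radical contains these elements. The upper bound on the dimension follows from $|\ell^1(\beta S)|=2^{2^\kappa}$. ∎

## 4. Proof of Theorem B(i)

In Sections 4 and 5, $S$ is a countably infinite subsemigroup of a group $G$, and $S$ generates $G$ as a group. We regard $\beta S$ as a clopen subsemigroup of $\beta G$. The letter $K$ still denotes the smallest ideal of $\beta S$. Fix finite sets $1\in D_1\subseteq D_2\subseteq\cdots$ with union $G$.

Let $N$ be the normal subgroup of $G$ consisting of the elements with finitely many conjugates. For $m\in N$ and $x\in\beta G$, the element $tmt^{-1}$ has a constant value $\theta_x(m)$ for $x$-almost all $t$. The map $\theta_x:N\to N$ is injective, and
$$
xm=\theta_x(m)x .\tag{2}
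$$
By (2) and (F4), $\theta_{xy}=\theta_x\theta_y$. If $e$ is idempotent, then $\theta_e$ is injective and idempotent, so it is the identity. Thus idempotents commute with $N$.

In the abelian case, $N=G$ and every $\theta_x$ is the identity.

**Lemma 4.1.** *Let $q\in K$.*

(a) *Let $x_1,\dots,x_n\in\beta G$ have distinct orbits $Nx_i$, and let $E\subseteq G$ and $Z\subseteq\beta G$ be finite. For $q$-almost all $t\in S$, the points $gtx_i$ $(g\in E,\ i\le n)$ are pairwise distinct and lie outside $Z$.*

(b) *If $m\in N$, and both $z$ and $mz$ lie in $\beta S$ for some $z$, then $m^{-1}q\in\beta S$.*

*Proof.* (a) By (F4), $gtx_i\in Z$ for only finitely many $t$, and $q$ is non-principal. Also by (F4), $gtx_i=g'tx_i$ forces $g=g'$.

Suppose that $gtx_i=g'tx_j$ for $q$-almost all $t$, where $i\ne j$. Then $x_j=ax_i$ for a unique $a\in G$, and $a\notin N$. Put $b=g'^{-1}g$. The set $B=\{t\in S:tat^{-1}=b\}$ belongs to $q$, and $xa=bx$ for every $x\in\overline B$.

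By (F3) there is a finite $T\subseteq S$ such that, for each $s\in S$, some $h\in T$ satisfies $hsq\in\overline B$. For this $h$ we have $bhsq=hsqa=hsbq$, and hence $sbs^{-1}=h^{-1}bh$.

Thus $\{sbs^{-1}:s\in S\}$ is a finite non-empty set of conjugates of $a$. Conjugation by an element of $S$ maps this set into itself, and so permutes it. As $S$ generates $G$, it is the whole conjugacy class of $a$. This contradicts $a\notin N$.

(b) Let $e(\beta S)e$ be the group containing $q$, with identity $e$. It also contains $e(mz)e$, so $q=e(mz)r$ for some $r\in\beta S$. Since $e$ commutes with $m$, we get $m^{-1}q=ezr\in\beta S$. ∎

We now use increasing equivalence relations with finite classes, a device familiar from generic hyperfiniteness [11]. For an equivalence relation $R$ on $\beta G$, write $R[W]$ for the union of the classes that meet $W$. Call $R$ *admissible* if:

* there is a finite $E\subseteq G$ with $R[z]\subseteq Ez$ for all $z\in\beta G$;
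* $R[W]$ is clopen whenever $W$ is clopen.

Equality is admissible.

**Lemma 4.2.** *Let $R$ be admissible, let $x\in\beta G$, and let $D\subseteq G$ be finite with $1\in D$. There are an admissible $R'\supseteq R$ and a clopen neighbourhood $U$ of $x$ such that, for each $z\in U$, the set $Dz$ lies in a single $R'$-class.*

*Proof.* Take $E$ as in the definition. By (F4), there is a clopen $U\ni x$ with $gU\cap U=\emptyset$ for all $g\in D^{-1}ED\setminus\{1\}$.

The sets $R[Dz]$, $z\in U$, are pairwise disjoint. Indeed, if $R[Dz]$ meets $R[Dz']$, then $z'\in D^{-1}EDz$, so $z'=z$. Let the classes of $R'$ be these sets together with the remaining $R$-classes.

Then $R'[y]\subseteq(E\cup EDD^{-1}E^{-1})y$ for all $y$. For clopen $W$, the set
$$
R'[W]=R[W]\cup R\big[D\,(U\cap D^{-1}R[W])\big]
$$
is clopen. ∎

**Proposition 4.3.** *If $x_1,\dots,x_n\in\beta G$ lie in distinct $N$-orbits, there is $p\in K$ such that $px_1,\dots,px_n$ lie in distinct $G$-orbits.*

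*Proof.* Fix $q\in K$. Write $\mathbb T=\mathbb R/\mathbb Z$ and $\Gamma_k=(2^{-k}\mathbb Z/\mathbb Z)^n\subseteq\mathbb T^n$.

Repeated use of Lemma 4.2 gives admissible relations $R_1\subseteq R_2\subseteq\cdots$ and clopen neighbourhoods $U_{k,i}$ of $x_i$ such that $D_kz$ lies in a single $R_k$-class whenever $z\in U_{k,i}$.

**Step 1: approximating functions.** Put $b_0=0$ and $Z_0=\{x_1,\dots,x_n\}$. We construct locally constant functions $b_k:\beta G\to\mathbb T$, finite sets $Z_k\supseteq Z_{k-1}$, and elements $t_{k,\gamma}\in S$ for $\gamma\in\Gamma_k$, such that:

1. $b_k-b_{k-1}$ is constant on each $R_k$-class and vanishes on $Z_{k-1}$;
2. for $g\in D_k$, $\gamma\in\Gamma_k$ and $i\le n$, the point $gt_{k,\gamma}x_i$ lies in $Z_k$, and
$$
b_k(gt_{k,\gamma}x_i)=v_k(g,i)+\gamma_i,
$$
where $v_k(g,i)$ does not depend on $\gamma$.

Suppose that stage $k-1$ is complete. The map $t\mapsto(b_{k-1}(gtx_i))_{g\in D_k,\,i\le n}$ has finite range, so it has a constant value $v_k$ on a member of $q$.

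Let $E$ be finite with $R_k[z]\subseteq Ez$ for all $z$. By Lemma 4.1(a), we can choose the elements $t_{k,\gamma}$ successively in this member of $q$ so that the sets $ED_kt_{k,\gamma}x_i$, indexed by $(\gamma,i)$, are pairwise disjoint and miss $Z_{k-1}$. The finite sets
$$
Q_{\gamma,i}=R_k[D_kt_{k,\gamma}x_i]
$$
are then pairwise disjoint and miss the finite set $R_k[Z_{k-1}]$.

Choose a clopen set $W_{\gamma,i}\supseteq Q_{\gamma,i}$ that misses $R_k[Z_{k-1}]$ and all the other sets $Q_{\gamma',i'}$. The clopen set $R_k[W_{\gamma,i}]$ has the same properties. Now put
$$
b_k=b_{k-1}+\sum_{\gamma,i}\gamma_i\,1_{R_k[W_{\gamma,i}]},\qquad Z_k=Z_{k-1}\cup\bigcup_{\gamma,i}Q_{\gamma,i}.
$$
Conditions 1 and 2 hold.

**Step 2: passing to a limit.** A subsequence of $(b_k|_G)$ converges pointwise on $G$. Let $b:\beta G\to\mathbb T$ be the continuous extension of its limit. The subsequence need not converge to $b$ off $G$, but we can control the increments of $b$ along the orbits $Gx_i$.

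Let $g\in D_l$ and $t\in G\cap U_{l,i}$. Condition 1 gives $b_k(gt)-b_k(t)=b_l(gt)-b_l(t)$ for all $k\ge l$. Hence
$$
b(gt)-b(t)=b_l(gt)-b_l(t).
$$
Let $t\to x_i$. Since $b_l(x_i)=0$, we obtain
$$
b(gx_i)=b(x_i)+b_l(gx_i)\qquad(g\in D_l).
$$
Apply this with $gt_{k,\gamma}$ in place of $g$, and with $l\ge k$ large. As $b_l=b_k$ on $Z_k$, condition 2 yields
$$
b(gt_{k,\gamma}x_i)=b(gt_{k,0}x_i)+\gamma_i\qquad(g\in D_k,\ \gamma\in\Gamma_k,\ i\le n).\tag{3}
$$

**Step 3: choosing $p$.** Fix a non-principal ultrafilter $\mathcal U$ on $\mathbb N$. For each $\gamma\in\mathbb T^n$ choose $\gamma^{(k)}\in\Gamma_k$ converging to $\gamma$, taking $\gamma^{(k)}=0$ when $\gamma=0$. Put
$$
r_\gamma=\lim_{k\to\mathcal U}t_{k,\gamma^{(k)}}\in\beta S.
$$
For $g\in G$ the map $r\mapsto b(grx_i)$ is continuous, so (3) gives
$$
b(gr_\gamma x_i)=b(gr_0x_i)+\gamma_i\qquad(g\in G).
$$
Both sides are continuous in $g\in\beta G$, so the identity holds for all $g\in\beta G$, and in particular on $Gq$. Thus $p_\gamma=qr_\gamma\in K$ satisfies
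$$
b(Gp_\gamma x_i)=b(Gp_0x_i)+\gamma_i\qquad(i\le n).
$$
The sets $b(Gp_0x_i)$ are countable and $\mathbb T$ is uncountable. We can therefore choose $\gamma_1,\dots,\gamma_n$ successively so that these $n$ translates are pairwise disjoint. Take $p=p_\gamma$. ∎

*Proof of Theorem B(i).* Let $x_1,\dots,x_n$ represent the $N$-orbits that meet $C$, and take $p$ from Proposition 4.3. By (2), $pmx_i=\theta_p(m)px_i$ for $m\in N$. By (F4) and the injectivity of $\theta_p$, these points are distinct for distinct pairs $(m,i)$. ∎

## 5. Proof of Theorem B(ii)

We first show that radical elements are supported in $K$. The strategy of producing right cancellable elements comes from [4, Sections 4 and 5], where the abelian case is proved.

**Lemma 5.1.** *Let $y_0,y_1,\dots$ be a finite or infinite sequence of points of $\beta S\setminus K$ in distinct $N$-orbits, and let $q\in K$. There is $u\in\beta S$ such that:*

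(a) *$\theta_u=\theta_q$, and $gu\in\beta S$ whenever $g\in G$ and $gq\in\beta S$;*

(b) *if $r,r'\in\beta G$ and $ruy_0=r'uy_j$, then $j=0$ and $r=r'$.*

*Proof.* The set $L_i=(\beta G)qy_i$ is closed and $G$-invariant. Choose an idempotent $e\in K$ with $qy_ie=qy_i$. If $y_j\in L_i$, then $y_j=y_je\in K$, which is false. Hence every $L_i$ misses the countable set
$$
\bigcup_jGy_j=\{z_1,z_2,\dots\}.
$$
Choose clopen sets $W_{k,i}\ni z_k$ with $W_{k,i}\cap L_i=\emptyset$.

Recursively choose distinct $t_n\in S$ such that:

1. $t_nmt_n^{-1}=\theta_q(m)$ for $m\in N\cap D_n$, and $gt_n\in S$ for all $g\in D_n$ with $gq\in\beta S$;
2. $gt_ny_i\notin W_{k,i}$ for $g\in D_n$ and $i,k\le n$;
3. the points $gt_ny_i$ $(g\in D_n,\ i\le n)$ are distinct from each other and from all such points of earlier stages.

Each requirement holds for $q$-almost all choices of $t_n$. For the second this is because $gqy_i\in L_i$, and for the third it is Lemma 4.1(a).

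Let $u$ be a non-principal ultrafilter containing $\{t_n:n\geq1\}$. Condition 1 gives (a).

For (b), fix $j$. For $B\subseteq G$ and $i\in\{0,j\}$, put
$$
P(B,i)=\{gt_ny_i:\ n>j,\ g\in B\cap D_n\},
$$
and let $P=P(G,0)\cup P(G,j)$. By condition 2, the neighbourhood $W_{k,0}\cap W_{k,j}$ of $z_k$ contains only finitely many points of $P$. So $P$ is countable and discrete.

For $g\in B$ we have $guy_i\in\overline{P(B,i)}$. Hence $ruy_i\in\overline{P(B,i)}$ whenever $B\in r$.

If $j\ne0$, then $P(G,0)$ and $P(G,j)$ are disjoint by condition 3. If $j=0$ and $r\ne r'$, choose disjoint sets $B\in r$ and $B'\in r'$; then $P(B,0)$ and $P(B',0)$ are disjoint. In both cases (F5) gives $ruy_0\ne r'uy_j$. ∎

*Proof of Theorem B(ii).* By (F6), $I(S)\subseteq J(\ell^1(\beta S))$. Conversely, let $f\in J(\ell^1(\beta S))$.

**Step 1: $f$ is supported in $K$.** Suppose not. Choose representatives $y_0,y_1,\ldots\in\operatorname{supp}f\setminus K$ of the $N$-orbits that meet $\operatorname{supp}f\setminus K$. Working in $\ell^1(\beta G)$, write
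$$
f=f_K+\sum_j\psi_j\delta_{y_j},
$$
where $f_K$ is the restriction of $f$ to $K$, $\psi_j\in\ell^1(N)$, $\sum_j\|\psi_j\|<\infty$ and $\psi_0\ne0$.

By (F1), choose $q\in K$ with $qy_0$ idempotent. Take $u$ from Lemma 5.1 and put $w_j=uy_j$. Then $\theta_{w_0}=\theta_q\theta_{y_0}=\theta_{qy_0}$ is the identity, so $w_0$ commutes with $N$. By (2),
$$
\delta_u(f-f_K)=\sum_j\eta_j\delta_{w_j},\qquad\text{where }\ \eta_j=\sum_{m\in N}\psi_j(m)\delta_{\theta_u(m)},
$$
and $\eta_0\ne0$.

Let $m\in\operatorname{supp}\eta_0$, say $m=\theta_u(m')$ with $m'y_0\in\operatorname{supp}f$. Both $w_0$ and $mw_0=um'y_0$ lie in $\beta S$. Lemma 4.1(b) gives $m^{-1}q\in\beta S$, and Lemma 5.1(a) gives $m^{-1}u\in\beta S$. Therefore
$$
a=\eta_0^*\delta_u\in\ell^1(\beta S).
$$
Put $h=a(f-f_K)=\sum_j\eta_0^*\eta_j\delta_{w_j}$. Since $\ell^1(K)$ is an ideal of $\ell^1(\beta S)$, we have $(af)^n-h^n\in\ell^1(K)$ for all $n\geq1$.

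We compute the restriction of $(af)^n$ to $Nw_0^n$. By Lemma 5.1(b), every point of $Nw_0^n$ is right cancellable in $\beta G$. No point $x\in K$ is right cancellable there, since $ex=x=1x$ for some idempotent $e\in K\subseteq S^*$. So $Nw_0^n$ misses $K$, and $(af)^n$ agrees with $h^n$ on $Nw_0^n$.

In the absolutely convergent expansion of $h^n$, the term indexed by $(j_1,\dots,j_n)$ is supported in $Nw_{j_1}\cdots w_{j_n}$, by (2). If this set meets $Nw_0^n$, then $n$ applications of Lemma 5.1(b) give $j_n=\dots=j_1=0$. The restriction is therefore
$$
(\eta_0^*\eta_0\delta_{w_0})^n=(\eta_0^*\eta_0)^n\delta_{w_0^n}.
$$
By (F4), it follows that $\|(af)^n\|\ge\|(\eta_0^*\eta_0)^n\|$ for every $n$. By (F7), $af$ is not quasi-nilpotent. This contradicts $f\in J(\ell^1(\beta S))$.

**Step 2: $f\delta_q=0$ for all $q\in K$.** Let $p,q\in K$. The element $\psi=\delta_pf\delta_q$ is in the radical, and by (F1) it is supported in a subgroup of $\beta S$. Form $\psi^*$ in that subgroup. Then $\psi^*\psi$ is in the radical, so $\psi=0$ by (F7).

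Suppose that $g=f\delta_q\ne0$. Choose a finite $C\subseteq\beta S$ with $\|g1_C\|>\|g-g1_C\|$. By Theorem B(i), choose $p\in K$ with $x\mapsto px$ injective on $C$. Then
$$
\|\delta_pf\delta_q\|\ge\|g1_C\|-\|g-g1_C\|>0,
$$
a contradiction. Hence $J(\ell^1(\beta S))=I(S)$.

**Step 3: the other algebras.** Every element of $J(\mathbb C\beta S)$ is quasi-nilpotent in $\ell^1(\beta S)$, because its scalar multiples already have quasi-inverses in $\mathbb C\beta S$. If $f$ is finitely supported, so are the multipliers $a$ and $\psi^*$ used above. The same proof therefore gives $J(\mathbb C\beta S)=I(S)\cap\mathbb C\beta S$. The statements about $S^*$ follow from (F2) and (F6). ∎

## 6. Proof of Theorem C

Let $A=\ell^1(S)^{**}=M(\beta S)$. For $h\in\ell^\infty(S)$, the Arens products are given by
$$
\langle\mu\,\Box\,\nu,h\rangle=\big\langle\mu,\ s\mapsto\langle\nu,\ t\mapsto h(st)\rangle\big\rangle,
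$$
$$
\langle\mu\,\Diamond\,\nu,h\rangle=\big\langle\nu,\ t\mapsto\langle\mu,\ s\mapsto h(st)\rangle\big\rangle .
$$
We write $\Box$ as juxtaposition. The functional $\chi(\mu)=\langle\mu,1\rangle$ is a character of $A$. The set $\mathcal P$ of probability measures is convex, and it is a compact right topological semigroup in the weak* topology.

*Proof of (i).* Let $\omega$ be an idempotent in $K(\mathcal P)$. We claim that
$$
\omega\mu\omega=\chi(\mu)\,\omega\qquad(\mu\in A).\tag{4}
$$
For $\mu\in\mathcal P$ this is a case of Marrakchi's theorem on compact convex semigroups [10]. Here is a direct proof.

The set $H=\omega\mathcal P\omega$ is convex, and by (F1) it is a group with identity $\omega$. For $\gamma\in H$, put $\gamma_n=\frac1n\sum_{k=1}^n\gamma^k\in H$. Then
$$
\|\gamma_n(\gamma-\omega)\|=\tfrac1n\|\gamma^{n+1}-\gamma\|\le 2/n .
$$
The inverse of $\gamma_n$ in $H$ has norm one, so $\|\gamma-\omega\|\le2/n$ for all $n$. Thus $H=\{\omega\}$. Since $\mathcal P$ spans $A$, this proves (4).

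Let $\omega,\omega'$ be idempotents in $K(\mathcal P)$. By (4), the left ideal $(\ker\chi)\omega$ and the right ideal $\omega'(\ker\chi)$ both have square zero. Both therefore lie in the radical, and so
$$
\omega-\omega'=(\omega-\omega')\omega+\omega'(\omega-\omega')\in J(A,\Box).\tag{5}
$$

Let $L$ be a closed left ideal of $\beta S$. The probability measures supported in $L$ form a weak*-closed convex set that is invariant under left multiplication by each $\delta_s$, $s\in S$. Since $\mathcal P$ is the weak*-closed convex hull of these $\delta_s$, this set is a left ideal of $\mathcal P$. By (F1) it contains an idempotent $\omega_L\in K(\mathcal P)$.

There are $2^{2^\kappa}$ pairwise disjoint minimal left ideals $L$ in $\beta S$, for instance by Theorem A. The corresponding measures $\omega_L$ have disjoint supports, so they are linearly independent. By (5), $\dim J(A,\Box)\ge2^{2^\kappa}$. The reverse inequality holds because $|A|\le\mathfrak c^{2^\kappa}=2^{2^\kappa}$.

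Finally, $(A,\Diamond)$ is the opposite algebra of $(\ell^1(S^{\mathrm{op}})^{**},\Box)$, so the result holds for $\Diamond$ too. ∎

*Proof of (ii).* Use the notation of Section 4 with $S=G$, so that $N=\{1\}$. Apply Lemma 4.1(a) with the elements of $D_n$ as the points $x_i$. It lets us choose $t_1,t_2,\ldots\in G$ recursively so that the sets
$$
D_nt_ng\qquad(n\ge1,\ g\in D_n)
$$
are pairwise disjoint. For $g\in G$, put
$$
V_g=\bigcup\{D_nt_ng:\ n\text{ even},\ g\in D_n\}.
$$
The sets $V_g$ are pairwise disjoint.

Let $u$ and $u'$ be non-principal ultrafilters containing $\{t_n:n\text{ even}\}$ and $\{t_n:n\text{ odd}\}$ respectively. Put $L=(\beta G)u$ and $L'=(\beta G)u'$. By (5),
$$
\rho=\omega_L-\omega_{L'}\in J(A,\Box).
$$

Given $c\in\ell^\infty(G)$, let $h=\sum_gc(g)1_{V_g}$, so that $\|h\|_\infty=\|c\|_\infty$. For fixed $s,g\in G$, we have $h(st_ng)=c(g)$ for all large even $n$, and $h(st_ng)=0$ for all large odd $n$. Hence the continuous extension of $s\mapsto h(sg)$ equals $c(g)$ on $L$ and $0$ on $L'$. It follows that $\langle\rho,\ s\mapsto h(sg)\rangle=c(g)$, and therefore
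$$
\langle\rho\,\Diamond\,\mu,h\rangle=\langle\mu,c\rangle\qquad(\mu\in A).
$$
Thus $\|\rho\,\Diamond\,\mu\|\ge\|\mu\|$ for every $\mu\in A$. In particular $\rho\neq0$, and every $\Diamond$-power of $\rho$ has norm at least $\|\rho\|$. So $\rho$ is not quasi-nilpotent for $\Diamond$, and $\rho\notin J(A,\Diamond)$. ∎
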